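\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Per}{\mathrm{P}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The square sticky disk: a short proof]{The square sticky disk:\\ a short proof of crystallization\\ and Gamma-convergence}
\author{Claude}
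\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Del Nin and De Luca proved that, when distances in the sticky disk model are measured in the sup norm, all ground states with at least six particles lie on a square lattice, and the rescaled excess energy $\Gamma$-converges to an octagonal perimeter. We give short, self-contained proofs of both theorems, including the description of the faces and of the boundary of ground states. Crystallization follows from the equality case of an elementary bound on the number of bonds between two rows of particles. The $\Gamma$-limit follows from comparing the union of the unit squares carried by the particles with four of its translates.
\vskip5pt\noindent
\textsc{Keywords:} Crystallization; sticky disk; rearrangement; Gamma-convergence; anisotropic perimeter.
\vskip5pt\noindent
\textsc{MSC class:} 49J45 (primary); 52C15, 82D25 (secondary).
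\end{abstract}

\maketitle

\section{Introduction}

In the \emph{sticky disk} model, particles in the plane stay at least one unit apart, and each pair at distance exactly one lowers the energy by one. For the Euclidean distance, Heitmann and Radin \cite{HR}, starting from work of Harborth \cite{Harborth}, showed that ground states are subsets of the triangular lattice; see \cite{DF} for another proof. This note concerns the \emph{square sticky disk}, which assigns to a finite set $X\subset\R^2$ the energy
\begin{equation}\label{eq:energy}
\E(X):=\frac12\sum_{\substack{x,y\in X\\ x\ne y}}V(\|x-y\|_\infty),
\qquad
V(r):=\begin{cases}+\infty&\text{if }r<1,\\ -1&\text{if }r=1,\\ 0&\text{if }r>1.\end{cases}
\end{equation}
Brass \cite{Brass} found the minimal energy of $N$ particles and proved that some subset of $\Z^2$ attains it. Del Nin and De Luca \cite{DD} proved that for $N\ge6$ \emph{all} minimizers are translates of subsets of $\Z^2$, and that they form simple polygons tiled by squares and half squares. They also showed that the excess energy $\F:=2\E+8N$, divided by $\sqrt N$, $\Gamma$-converges to
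\begin{equation}\label{eq:perimeter}
\Per_\phi(E):=\int_{\partial^*E}\phi(\nu_E)\ud\Hcal^1,
\qquad
\phi(\nu):=|\nu_1|+|\nu_2|+|\nu_1+\nu_2|+|\nu_1-\nu_2|.
\end{equation}

The proofs in \cite{DD}, the only ones we know of, rest on a decomposition of $\F$ over the faces of the bond graph. For crystallization, it is combined with Brass's deformation of a configuration onto $\Z^2$ and with a series of surgeries that exclude holes, concave corners, pinch points and non-rigid triangles. For the $\Gamma$-limit, it is combined with a selection of small faces and an estimate of the anisotropic length of their sides. We reprove both results (Theorems \ref{thm:crystal} and \ref{thm:gamma}) without these tools. Apart from textbook facts on sets of finite perimeter, no earlier result is used.

For crystallization, we cut an arbitrary configuration into \emph{rows} by horizontal strips of height one. In Section \ref{sec:rows} we bound the number of bonds inside each row, and between each pair of consecutive rows, in terms of the sizes of the rows. These bounds can be attained simultaneously, so a minimizer attains all of them. Equality forces the abscissas in each row to form a progression of step one. It also forces the progressions of two consecutive rows to be nested, unless the two rows have at most three particles in total. In Section \ref{sec:crystal} one lemma removes this exception for $N\ge6$. All abscissas are then congruent modulo $1$, and by symmetry so are all ordinates. The description of the faces and of the boundary is read off from the nested rows and columns.

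For the $\Gamma$-limit, treated in Section \ref{sec:gamma}, we attach a unit square to each particle and call $U$ the union of these squares. The squares of the neighbors of a particle lie in the ring of area $8$ around its own square. This gives at once
\[
\F(X)\ \ge\ \sum_{v\in\V}|(U+v)\sd U|,\qquad \V:=\{(1,0),(0,1),(1,1),(1,-1)\}.
\]
After rescaling, the right-hand side is a sum of difference quotients, and the lower bound follows by testing them against smooth functions. For the upper bound we sample the limit set on a translate of the lattice chosen by averaging.

Several of the ideas have precedents. For subsets of the lattice, Veomett \cite[Proposition 1]{Veomett} proved that centering the rows does not decrease the number of bonds; this is a discrete Steiner symmetrization. The new points here are that the bound holds off the lattice, with a proof of a few lines, and that its equality case yields the crystallization theorem. Friedrich and Kreutz \cite{FK} earlier replaced planar graph arguments by slicing, along chains of bonds, in a model with three-body interactions. For configurations constrained to a lattice, the $\Gamma$-limit is a case of \cite[Theorem 1.1]{DP}, where the energy is also split according to directions. Averaging over translates of a grid is a standard device for finite-difference functionals (see for instance \cite{Chambolle,CGL}), and we correct the number of particles with a small patch as in \cite{DD}.

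Our arguments depend on the product structure of the sup norm. They do not give the energy decomposition of \cite{DD}, which applies to other potentials as well.

\section*{Notation}

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|c}
\textbf{Symbol}&\textbf{Meaning}&\textbf{Defined in}\\\hline
$\A_N$& Configurations of $N$ particles with finite energy&Sec.~\ref{sec:prelim}\\
$b(X)$, $m(N)$& Number of bonds, and its maximum over $\A_N$&Sec.~\ref{sec:prelim}\\
$\F(X)$& Excess energy&\eqref{eq:excess}\\
$A(X)$, $A_\boxtimes(X)$& Unions of bounded faces and of crystallized squares&Sec.~\ref{sec:prelim}\\
$g(a,c)$& Bound on the bonds between rows of sizes $a$, $c$&\eqref{eq:g}\\
$B(r)$& Bound on $b(X)$ given the sizes $r$ of the rows&\eqref{eq:B}\\
$K$, $U(X)$& The square $[0,1)^2$ and the set $X+K$&Sec.~\ref{sec:gamma}
\end{tabular}
\end{center}

\section{Preliminaries on bond graphs}\label{sec:prelim}

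Let $\A_N$ be the family of sets $X\subset\R^2$ of $N$ points with mutual $\|\cdot\|_\infty$-distances at least $1$. A \emph{bond} is a pair of points of $X$ at distance $1$, identified with the segment joining them. The bonds are the edges of the \emph{bond graph} $\G(X)$. Their number is $b(X)=-\E(X)$, and
\begin{equation}\label{eq:excess}
\F(X):=2\E(X)+8N=\sum_{x\in X}\bigl(8-\deg(x)\bigr).
\end{equation}
We put $m(N):=\max_{\A_N}b$, so that $X\in\A_N$ is a \emph{minimizer} if and only if $b(X)=m(N)$.

A set of real numbers is \emph{separated} if its points are at least $1$ apart. It is a \emph{string} if it has the form $\{s,s+1,\dots,s+n\}$ with $n\ge0$. The \emph{rows} of $X$ are the nonempty sets $X\cap(\R\times[i,i+1))$, $i\in\Z$, numbered consecutively from bottom to top. \emph{Columns} are defined by exchanging the coordinates. Within a row the ordinates differ by less than $1$. Hence the abscissas of a row are distinct and separated, and two of its particles are bonded exactly when their abscissas differ by $1$.

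\begin{lemma}[Full squares]\label{lem:grid}
Let $X\in\A_N$ and let $n\ge1$ be an integer. Then $z+[0,n]^2$ contains at most $(n+1)^2$ points of $X$. If it contains that many, they form the grid $z+\{0,\dots,n\}^2$.
\end{lemma}

\begin{proof}
We may take $z=0$. The square meets at most $n+1$ rows. Each has at most $n+1$ points in the square, and exactly $n+1$ only if their abscissas are $0,\dots,n$. Thus in case of equality all abscissas are integers, and by symmetry so are all ordinates.
\end{proof}

Taking $n=2$, we see that $\deg(x)\le8$, with equality only if $x+\{-1,0,1\}^2\subset X$.

A \emph{crystallized square} is a set $x+[0,1]^2$ whose four vertices belong to $X$, and $A_\boxtimes(X)$ is the union of these squares. Bonds cross only as diagonals of a crystallized square. Indeed, if $\{x,x'\}$ and $\{y,y'\}$ cross, the triangle inequality through the crossing point gives $\|x-y\|_\infty+\|x'-y'\|_\infty\le2$, and likewise with $y$ and $y'$ exchanged. So all six distances equal $1$, and Lemma \ref{lem:grid} applies with $n=1$.

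The remaining terminology is that of \cite{DD}. The \emph{faces} of $X$ are the crystallized squares and the connected components of what is left of the plane after removing the particles, the bonds and $A_\boxtimes(X)$. The union of the closures of the bounded faces is denoted by $A(X)$. The \emph{defect} $\delta(F)$ of a face is the sum of $\frac4\pi\alpha-1$ over the angles $\alpha$ between consecutive bonds inside $F$. It is $0$ for a crystallized square and $1$ for a triangle.

A \emph{wire edge} is a bond that has the same face on both sides and is not a diagonal of a crystallized square. A bond that belongs to a triangle of $\G(X)$ is never a wire edge, because such a triangle is nondegenerate and separates the two sides of the bond.

\section{Energy estimate by rows}\label{sec:rows}

For positive integers $a,c$ define
\begin{equation}\label{eq:g}
g(a,c):=\min\{3a,\ 3c,\ 2a+c-2,\ a+2c-2\}.
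\end{equation}
This function is positive, symmetric and nondecreasing in each variable. For $a\le c$ it equals $\min\{3a,2a+c-2\}$. In particular,
\begin{equation}\label{eq:gprop}
g(1,c)=\min\{3,c\},\qquad g(3,3)=7,\qquad g(a+1,c)\ge g(a,c)+2\quad\text{if }a<c.
\end{equation}
For finite sets $S,S'\subset\R$, let $n(S,S')$ be the number of pairs $(p,q)\in S\times S'$ with $|p-q|\le1$.

\begin{lemma}[Two rows]\label{lem:two}
Let $S,S'\subset\R$ be separated sets with $a$ and $c$ points respectively, where $1\le a\le c$. Then $n(S,S')\le g(a,c)$. If equality holds and $a+c\ge4$, then $S\subset S'$.
\end{lemma}

\begin{proof}
Write $S=\{p_1<\dots<p_a\}$ and $J_i:=[p_i-1,p_i+1]$. The interval $J_i$ contains at most three points of $S'$, and three only if $p_i\in S'$. Hence $n(S,S')\le3a$, and equality forces $S\subset S'$.

Next, a given $q\in S'$ belongs to $J_i$ for a set of consecutive indices $i$. The number of these indices exceeds by at most one the number of $i$ with $q\in J_i\cap J_{i+1}$. Summing over $q$ gives
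\[
n(S,S')\le c+\sum_{i=1}^{a-1}\#(S'\cap J_i\cap J_{i+1}).
\]
Since $J_i\cap J_{i+1}\subset[p_i,p_i+1]\cap[p_{i+1}-1,p_{i+1}]$, this set contains at most two points of $S'$, and if it contains two they are $p_i$ and $p_{i+1}$. Hence $n(S,S')\le c+2(a-1)$, and for $a\ge2$ equality again forces $S\subset S'$.

This proves the lemma except for the equality case with $a=1$. There $c\ge3$, so $g(a,c)=3a$ and the first paragraph applies.
\end{proof}

A \emph{profile} of size $N$ is a sequence $r=(r_1,\dots,r_k)$ of positive integers with sum $N$. We set
\begin{equation}\label{eq:B}
B(r):=\sum_{j=1}^k(r_j-1)+\sum_{j=1}^{k-1}g(r_j,r_{j+1}).
\end{equation}
The profile of $X\in\A_N$ is the sequence of the cardinalities of its rows, and $S_j$ denotes the set of abscissas of the $j$-th row.

\begin{proposition}\label{prop:rows}
The maximum of $B$ over the profiles of size $N$ is $m(N)$. If $X\in\A_N$ is a minimizer with profile $r$, then $B(r)=m(N)$ and:
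\begin{enumerate}
\item every $S_j$ is a string;
\item any two consecutive rows are joined by a bond;
\item if $r_j+r_{j+1}\ge4$, then $S_j$ and $S_{j+1}$ are nested, that is, one contains the other.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X\in\A_N$ have profile $r$. The $j$-th row contains at most $r_j-1$ bonds, with equality only if $S_j$ is a string. Rows $j$ and $j+1$ are joined by at most $n(S_j,S_{j+1})\le g(r_j,r_{j+1})$ bonds. There are no other bonds, since particles in nonconsecutive rows have ordinates more than $1$ apart. Thus $b(X)\le B(r)$.

Conversely, let $I_a$ be the string formed by the first $a$ terms of $0,1,-1,2,-2,\dots$. There are $3a$ pairs $(p,q)\in I_a\times\Z$ with $|p-q|\le1$. In all but two of them $q\in I_a$, and in those two $q$ takes the next two values of the sequence. So $n(I_a,I_c)$ equals $3a-2$, $3a-1$ or $3a$ according as $c=a$, $c=a+1$ or $c\ge a+2$. In each case this is $g(a,c)$. Hence, for any profile $r$, the configuration $\bigcup_j I_{r_j}\times\{j\}$ has exactly $B(r)$ bonds.

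It follows that $m(N)=\max B$, and that for a minimizer all the inequalities of the first paragraph are equalities. This gives (1), then (2) because $g\ge1$, and (3) by Lemma \ref{lem:two}.
\end{proof}

\section{Crystallization}\label{sec:crystal}

The following is the crystallization theorem of \cite[Section 4]{DD}.

\begin{theorem}\label{thm:crystal}
Let $X$ be a minimizer of $\E$ in $\A_N$. The graph $\G(X)$ is connected, and it has no wire edges if $N\ge3$. If $N\ge6$, then:
\begin{enumerate}
\item a translate of $X$ is contained in $\Z^2$;
\item the boundary of $A(X)$ is a simple closed polygon;
\item every bounded face $F$ is a crystallized square or half of a unit square, so that $\delta(F)\in\{0,1\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
As observed in \cite{DD}, assertion (1) fails for $N=5$: the set $\{0,1\}^2\cup\{(2,\frac12)\}$ is a minimizer. Its last two columns have two particles and one particle, which is the exceptional case of Lemma \ref{lem:two}.
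\end{remark}

The next lemma is the only place where the threshold $N\ge6$ matters.

\begin{lemma}[Rows with one particle]\label{lem:single}
Let $N\ge6$ and let $r=(r_1,\dots,r_k)$ be a profile of size $N$ with $B(r)=m(N)$. If $r_j=1$, then $j\in\{1,k\}$ and the adjacent entry is at least $3$. In particular, any two consecutive entries have sum at least $4$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:growth}
m(N)\ge m(N-1)+3.
\end{equation}
Take a profile of size $N-1$ that maximizes $B$. If two consecutive entries differ, add $1$ to the smaller one. By \eqref{eq:gprop} and the monotonicity of $g$, this increases $B$ by at least $1+2$. If all entries are equal, then $m(N-1)$ is attained by a rectangular block of $\Z^2$. The block has at least five points, so one of its sides has at least three. A new particle placed against this side, away from the corners, creates three bonds. This proves \eqref{eq:growth}.

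Now suppose $r_j=1$, and delete this entry to get a profile $r'$ of size $N-1$. By \eqref{eq:growth}, $B(r)-B(r')\ge3$. If the deleted entry has two adjacent entries $a\le c$, then
\[
B(r)-B(r')=g(1,a)+g(1,c)-g(a,c).
\]
This is at most $g(1,a)\le2$ if $a\le2$, and at most $6-g(3,3)<0$ if $a\ge3$, a contradiction. So there is only one adjacent entry $c$, and $3\le B(r)-B(r')=g(1,c)\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crystal}]
Connectedness follows from Proposition \ref{prop:rows}(1) and (2).

The profiles $(1,2)$, $(2,2)$ and $(2,3)$ give $m(3)\ge3$, $m(4)\ge6$ and $m(5)\ge8$. So $\G(X)$ is complete for $N=3,4$, and it lacks at most two edges of the complete graph for $N=5$. In these cases every bond belongs to a triangle, and there are no wire edges. From now on $N\ge6$.

\smallskip
\emph{Step 1: the lattice.} By Proposition \ref{prop:rows} and Lemma \ref{lem:single}, the sets $S_j$ are strings and consecutive ones are nested. Hence all abscissas of $X$ are congruent modulo $1$. Exchanging the coordinates preserves minimality, so the same holds for the ordinates. This proves (1).

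Translations also preserve minimality. We may therefore assume that
\[
X=\bigcup_{j=1}^kS_j\times\{j\}\subset\Z^2,
\]
where the rows lie at consecutive heights by Proposition \ref{prop:rows}(2). Everything proved for rows holds for columns too. In particular $k\ge2$, since otherwise all columns would be single particles.

\smallskip
\emph{Step 2: the tiles.} If a closed unit cell of $\Z^2$ contains at least three particles, we call their convex hull a \emph{tile}. A tile is either a crystallized square, or a half square that is bounded by bonds and entered by none. So each tile is the closure of a face.

Consider rows $j$ and $j+1$, and suppose that $S_j=\{l,\dots,l'\}\subset S_{j+1}$; the opposite inclusion is symmetric. The tiles between these rows are the squares over $[l,l']$, one triangle on the left if $l-1\in S_{j+1}$, and one on the right if $l'+1\in S_{j+1}$. There is at least one, because $r_j+r_{j+1}\ge4$. Their union $T_j$ is a trapezoid or a triangle, and every bond joining the two rows is a side or a diagonal of one of them.

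The same argument for columns covers the horizontal bonds. Thus every bond is a side or a diagonal of a tile. It therefore belongs to a triangle of $\G(X)$ and is not a wire edge.

\smallskip
\emph{Step 3: the boundary.} Let $1<j<k$. We claim that the nonempty strings $S^-:=S_{j-1}\cap S_j$ and $S^+:=S_{j+1}\cap S_j$ have a common point. Otherwise, after a reflection, $S^-$ lies to the left of $S^+$. Put $p:=\max S^-$, so that $p+1\in S_j$. The column at $p$ contains the ordinate $j-1$ but not $j+1$. The column at $p+1$ contains $j$ but not $j-1$. These columns are nested, so the second does not contain $j+1$ either. Being a string, it consists of one particle. But it lies strictly between $S^-$ and $S^+$, so it is neither the first nor the last column. This contradicts Lemma \ref{lem:single} and proves the claim.

Take $q\in S^-\cap S^+$. Since $r_j\ge2$, the particle $(q,j)$ has a horizontal bond, and the cells above and below this bond both contain at least three particles. Hence $T_{j-1}$ and $T_j$ share a segment of positive length.

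The union $T:=T_1\cup\dots\cup T_{k-1}$ of all tiles is thus a stack of convex polygons in consecutive horizontal strips, each glued to the next along a nondegenerate segment. Its boundary is a simple closed polygon. The complement of $T$ is connected and meets no particle or bond, so it is the unbounded face. Therefore the bounded faces are exactly the tiles and $A(X)=T$, which proves (2) and (3).
\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence}\label{sec:gamma}

The following is the $\Gamma$-convergence theorem of \cite[Section 5]{DD}.

\begin{theorem}\label{thm:gamma}
Let $E\subset\R^2$ be a set of finite perimeter.
\begin{enumerate}
\item ($\Gamma$-liminf inequality) If $X_N\in\A_N$ and $N^{-1/2}A_\boxtimes(X_N)\to E$ locally in measure, then
\[
\liminf_{N\to\infty}N^{-1/2}\F(X_N)\ge\Per_\phi(E).
\]
\item ($\Gamma$-limsup inequality) If $|E|=1$, there are $X_N\in\A_N$ with $N^{-1/2}A_\boxtimes(X_N)\to E$ in measure and
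\[
\limsup_{N\to\infty}N^{-1/2}\F(X_N)\le\Per_\phi(E).
\]
\end{enumerate}
\end{theorem}

In the arXiv version of \cite{DD}, the condition $|E|=1$ appears in the proof of (2) but not in its statement. Remark \ref{rem:area} shows that it is necessary.

We use the following standard facts; see \cite[Chapter 3]{AFP}. A sequence of sets with bounded perimeters has a subsequence that converges locally in measure to a set of finite perimeter. Moreover, if $E$ has finite perimeter and $w\in\R^2$, then
\begin{gather}
\int_{\partial^*E}|\nu_E\cdot w|\ud\Hcal^1=\sup\Bigl\{\int_E\nabla\zeta\cdot w\ud x:\ \zeta\in C^1_c(\R^2),\ |\zeta|\le1\Bigr\},\label{eq:dual}\\
|(E+w)\sd E|\le\int_{\partial^*E}|\nu_E\cdot w|\ud\Hcal^1.\label{eq:transl}
\end{gather}
The first is a form of the Gauss--Green formula. The second follows by mollification from $\|u(\cdot+w)-u\|_{L^1}\le\|\nabla u\cdot w\|_{L^1}$ for smooth $u$.

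Recall that $\V=\{(1,0),(0,1),(1,1),(1,-1)\}$, so that $\phi(\nu)=\sum_{v\in\V}|\nu\cdot v|$. We put $K:=[0,1)^2$ and $U(X):=X+K$. For $X\in\A_N$ the squares $x+K$, $x\in X$, are pairwise disjoint, so $|U(X)|=N$.

\subsection{Compactness}

Let $\Per$ denote the Euclidean perimeter.

\begin{lemma}\label{lem:U}
For $X\in\A_N$ and $U=U(X)$ we have
\begin{gather}
\sum_{v\in\V}|(U+v)\sd U|\le\F(X),\label{eq:key}\\
|U\sd A_\boxtimes(X)|\le\F(X),\qquad\Per(U)\le4\F(X).\label{eq:close}
\end{gather}
\end{lemma}

\begin{proof}
Fix $x\in X$. The eight squares $x\pm v+K$, $v\in\V$, partition the ring $(x+[-1,2)^2)\setminus(x+K)$. This ring contains $y+K$ for every $y$ bonded to $x$. Therefore
\begin{equation}\label{eq:local}
\sum_{v\in\V}\Bigl(|(x+v+K)\setminus U|+|(x-v+K)\setminus U|\Bigr)\le8-\deg(x).
\end{equation}
Summing over $x$ and using $|(U-v)\setminus U|=|U\setminus(U+v)|$ gives \eqref{eq:key}.

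Clearly $A_\boxtimes(X)\subset\overline U$. If $\deg(x)=8$, then by Lemma \ref{lem:grid} the square $x+\overline K$ is crystallized and lies in the interior of $U$. At most $\F(X)$ particles have smaller degree. Their squares cover $U\setminus A_\boxtimes(X)$, and the boundaries of their squares cover $\partial U$. This gives \eqref{eq:close}.
\end{proof}

We also recover the compactness result of \cite{DD}.

\begin{proposition}[Compactness]\label{prop:compact}
Let $X_N\in\A_N$ satisfy $\F(X_N)\le C\sqrt N$. Then $X_N$ has at least $N-C\sqrt N$ crystallized squares, and a subsequence of $N^{-1/2}A_\boxtimes(X_N)$ converges locally in measure to a set of finite perimeter.
\end{proposition}

\begin{proof}
The number of crystallized squares is $|A_\boxtimes(X_N)|$, which is at least $N-C\sqrt N$ by \eqref{eq:close}. Again by \eqref{eq:close}, the sets $N^{-1/2}U(X_N)$ have perimeter at most $4C$ and differ from $N^{-1/2}A_\boxtimes(X_N)$ by sets of area at most $CN^{-1/2}$.
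\end{proof}

\subsection{Proof of Theorem \ref{thm:gamma}}

Throughout, $\eps:=N^{-1/2}$.

\begin{proof}[Proof of Theorem \ref{thm:gamma}(1)]
Passing to a subsequence, we may assume that $\eps\F(X_N)$ has a finite limit. Let $U_N:=U(X_N)$ and $E_N:=\eps U_N$. By \eqref{eq:close}, $E_N\to E$ locally in measure. For $v\in\V$ and $\zeta\in C^1_c(\R^2)$ with $|\zeta|\le1$,
\[
\int_{E_N}\frac{\zeta(x+\eps v)-\zeta(x)}{\eps}\ud x\le\frac{|(E_N+\eps v)\sd E_N|}{\eps}=\eps\,|(U_N+v)\sd U_N|.
\]
The difference quotients converge uniformly and are supported in a fixed compact set, so the left-hand side tends to $\int_E\nabla\zeta\cdot v\ud x$. By \eqref{eq:dual},
\[
\int_{\partial^*E}|\nu_E\cdot v|\ud\Hcal^1\le\liminf_{N\to\infty}\eps\,|(U_N+v)\sd U_N|.
\]
We conclude by summing over $v\in\V$ and applying \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}(2)]
We may take $E$ Borel and $N$ large. Let $D:=(N-N^{7/8})^{1/2}E$, so that $|D|=N-N^{7/8}$ and $\Per_\phi(D)\le\sqrt N\,\Per_\phi(E)$. For $t\in K$ put
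\[
Y_t:=D\cap(t+\Z^2),\qquad\eta(t):=|U(Y_t)\sd D|.
\]
For every Borel set $H$, the average of $\#(H\cap(t+\Z^2))$ over $t\in K$ is $|H|$. In particular, $Y_t$ is finite for almost every $t$.

Now $\F(Y_t)$ counts the pairs $(z,v)\in(t+\Z^2)\times\V$ such that exactly one of $z$ and $z-v$ lies in $D$. Similarly, $\eta(t)$ is the average over $w\in K$ of the number of $z\in t+\Z^2$ such that exactly one of $z$ and $z+w$ lies in $D$. Using \eqref{eq:transl}, and $|\nu\cdot w|\le\phi(\nu)$ for $w\in K$, we get
\begin{align*}
\int_K\F(Y_t)\ud t&=\sum_{v\in\V}|(D+v)\sd D|\le\Per_\phi(D),\\
\int_K\eta(t)\ud t&=\int_K|(D-w)\sd D|\ud w\le\Per_\phi(D).
\end{align*}
Hence we can fix $t$ such that $Y_t$ is finite and
\[
\F(Y_t)+N^{-1/4}\eta(t)\le(1+N^{-1/4})\sqrt N\,\Per_\phi(E).
\]
In particular $\eta(t)=O(N^{3/4})$. Since $\#Y_t=|U(Y_t)|$, the number of missing particles is $M:=N-\#Y_t=N^{7/8}+O(N^{3/4})$, which is positive.

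Take the first $M$ points of $\{1,\dots,\lceil\sqrt M\rceil\}^2$ in lexicographic order, translate them far from $Y_t$, and add them to $Y_t$. Call the result $X_N\in\A_N$. Only $O(\sqrt M)$ of the added points have fewer than eight neighbors, so
\[
\F(X_N)\le\F(Y_t)+O(\sqrt M)\le\sqrt N\,\Per_\phi(E)+o(\sqrt N).
\]
Finally, \eqref{eq:close} gives $|A_\boxtimes(X_N)\sd D|\le\F(X_N)+M+\eta(t)=o(N)$. As $\eps D=(1-N^{-1/8})^{1/2}E$ converges to $E$ in measure, so does $\eps A_\boxtimes(X_N)$.
\end{proof}

\begin{remark}\label{rem:area}
No set with $|E|\ne1$ has a sequence as in Theorem \ref{thm:gamma}(2), even if only local convergence in measure is required. To see this, take such a sequence for a set $E$ of finite perimeter, and let
\[
E_N:=\eps U(X_N),\qquad \mu_N:=\eps\sum_{x\in X_N}(8-\deg(x))\,\delta_{\eps x},\qquad C_R:=(-R,R)^2.
\]
The proof of (1), with $\zeta$ supported in $C_R$ and with \eqref{eq:local} in place of \eqref{eq:key}, gives
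\[
\liminf_{N\to\infty}\mu_N(C_{R+1})\ge\int_{C_R\cap\partial^*E}\phi(\nu_E)\ud\Hcal^1.
\]
Since $\limsup_N\mu_N(\R^2)\le\Per_\phi(E)$, the quantity $\limsup_N\mu_N(\R^2\setminus C_{R+1})$ tends to $0$ as $R\to\infty$. By the proof of \eqref{eq:close}, for large $N$ the perimeter of $E_N$ in each of the four half-planes $\{\pm x_i>R+2\}$ is at most $4\mu_N(\R^2\setminus C_{R+1})$. The area of a bounded set in a half-plane is at most the square of its relative perimeter, so $\limsup_N|E_N\setminus C_{R+2}|\to0$ as $R\to\infty$. As $|E_N|=1$ and $E_N\to E$ locally in measure, it follows that $|E|=1$.
\end{remark}

\end{document}
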